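\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[margin=2cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\li}{\mathfrak{l}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\so}{\mathfrak{so}}
\renewcommand{\sl}{\mathfrak{sl}}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\Sh}{\mathcal{S}}
\newcommand{\Sl}{\mathbb{S}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
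\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Spec}{\operatorname{Spec}}

\begin{document}
\title{The singular sheets of the simple Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a simple algebraic group over $\C$ and $\g=\Lie(G)$. We prove that every sheet of $\g$ has smooth normalisation, and that a sheet is smooth precisely when a certain cover of its nilpotent orbit is Galois. This gives a uniform proof of Im Hof's theorem on the classical Lie algebras and shows that the exceptional Lie algebras have exactly fourteen singular sheets. As a corollary, all birational sheets are smooth. In the last section we use quadratic relations in the Poisson algebras of Slodowy slices to find the multiplicity of every sheet in its rank stratum.
\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a simple adjoint algebraic group over $\C$, and identify $\g=\Lie(G)$ with $\g^*$ through the Killing form $(\,\cdot\,,\,\cdot\,)$. We write $G_x$ and $\g_x$ for the centralisers of $x\in\g$, and $\g^{(m)}$ for the locally closed set of all $x$ with $\dim\g_x=m$. The irreducible components of the sets $\g^{(m)}$, with their reduced structure, are the {\it sheets} of $\g$.

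By Borho \cite{Bo}, the sheets are labelled by the conjugacy classes of pairs $(\li,\O_0)$, where $\li=\Lie(L)$ is a Levi subalgebra and $\O_0\subset\li$ is a rigid nilpotent orbit. Let $\z$ be the centre of $\li$ and let $P$ be a parabolic subgroup with Levi factor $L$ and nilradical $\uu$. The sheet $\Sh$ labelled $(\li,\O_0)$ is the union of the orbits of maximal dimension in $(\Ad G)(\z+\overline{\O}_0+\uu)$, and $\dim\z$ is called its {\it rank}. It contains a single nilpotent orbit $\O$, the one induced from $\O_0$ in the sense of Lusztig--Spaltenstein \cite{LS}.

The question of which sheets are smooth dates from the 1970s. The sheets of $\sl_n$ are smooth by work of Kraft \cite{Kr} and Peterson \cite{Pe}, and Im Hof \cite{IH} proved the same for the orthogonal and symplectic Lie algebras. On the other hand, it has long been known that one of the two subregular sheets in type ${\rm G}_2$ is singular; see \cite{IH} for the history. Premet and Topley \cite{PT} compared the ranks of sheets with $\dim\g_e/[\g_e,\g_e]$ for $e\in\O$. Equality forces smoothness, but it fails whenever $\O$ lies in several sheets, and in some other cases too. We know of no published classification in types ${\rm F}_4$, ${\rm E}_6$, ${\rm E}_7$ and ${\rm E}_8$. (Bulois has announced work on the local geometry of sheets; see the introduction of \cite{To}. We have not seen it, and it may overlap with Theorem~B below.)

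Theorem~C below uses the paper \cite{PS} of Premet and Stewart on the largest commutative quotient $U(\g,e)^{\ab}$ of a finite $W$-algebra. They work in the Poisson algebra $\P(\g,e)$ of the Slodowy slice $\Sl=e+\g_f$. Commutators in $\g_e$ give relations with a linear term, and a combination of commutators which vanishes in $\g_e$ gives a quadratic relation. Now the ideal generated by all Poisson brackets in $\P(\g,e)$ defines $\g^{(m)}\cap\Sl$, where $m=\dim\g_e$; compare \cite{Pr,To}. So the linear relations describe the tangent space to the equations of $\g^{(m)}$, and the quadratic relations are obstructions to moving in a tangent direction. This is why the Jacobian criterion cannot decide which sheets are smooth. We shall produce enough unobstructed directions to fill out every sheet, and then use quadratic relations, including those of \cite{PS}, to measure the obstructed ones at a generic point.

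Choose $e\in\O\cap(\O_0+\uu)$ and put $\Gamma:=G_e/G_e^\circ$. By \cite{LS} the group $G_e^\circ$ lies in $P$, so that
$$H:=(P\cap G_e)/G_e^\circ$$
is a subgroup of $\Gamma$. It defines a cover $\widetilde{\O}:=G/(P\cap G_e)$ of $\O$. We call $[\Gamma:H]$ the {\it degree} of the pair $(\li,\O_0)$. Our main result is the following:

\medskip

\noindent{\bf Theorem A.} {\it The variety $\Sh\cap\Sl$ has exactly $[\Gamma:N_\Gamma(H)]$ irreducible components, and each of them is an affine space. The normalisation of $\Sh$ is smooth and unramified over $\Sh$. Moreover, the following are equivalent: {\rm (i)} $\Sh$ is smooth; {\rm (ii)} $\Sh$ is normal; {\rm (iii)} $H$ is a normal subgroup of $\Gamma$.}

\medskip

\noindent For $\g$ classical the group $\Gamma$ is abelian, and we recover Im Hof's theorem. There are twelve nilpotent orbits with $\Gamma$ non-abelian; see \cite[13.1]{C}. Table~\ref{t:sheets} lists the sheets containing them, as given by the induction tables of \cite{dGE}. A Levi subalgebra is denoted by its type, a tilde indicating short roots. The orbit $\O_0$ is zero in every factor of type ${\rm A}$, and ``min'' is the minimal orbit of the factor of type ${\rm D}$.

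\begin{table}[htb]
\small
\def\arraystretch{1.35}
\begin{tabular}{|c|c|c||l|l|}
\hline
$\g$ & $\O$ & $\Gamma$ & Smooth sheets & Singular sheets\\
\hline\hline
$\rm G_2$ & $\rm G_2(a_1)$ & $S_3$ & $\rm(\widetilde A_1,0)$ & $\rm(A_1,0)$\\
\hline
$\rm F_4$ & $\rm F_4(a_3)$ & $S_4$ & $\rm(\widetilde A_2+A_1,0)$ & $\rm(A_2+\widetilde A_1,0)$, $\rm(B_2,0)$\\
\hline
$\rm E_6$ & $\rm D_4(a_1)$ & $S_3$ & $\rm(2A_2+A_1,0)$, $\rm(D_4,min)$ & $\rm(A_3+A_1,0)$\\
\hline
$\rm E_7$ & $\rm D_4(a_1)$ & $S_3$ & $\rm(A_5+A_1,0)$ & $\rm(D_6,(2^4,1^4))$\\
 & $\rm E_7(a_5)$ & $S_3$ & $\rm(2A_2+A_1,0)$, $\rm(D_4,min)$ & $\rm((A_3+A_1)',0)$\\
\hline
$\rm E_8$ & $\rm D_4(a_1)$ & $S_3$ & $\rm(E_6+A_1,0)$ & $\rm(E_7,2A_1)$\\
 & $\rm D_4(a_1)+A_1$ & $S_3$ & $\O$ itself & none\\
 & $\rm E_7(a_5)$ & $S_3$ & $\rm(E_6+A_1,3A_1)$ & $\rm(E_7,(A_3+A_1)')$\\
 & $\rm E_8(a_7)$ & $S_5$ & $\rm(A_4+A_3,0)$ & $\rm(D_5+A_2,min)$, $\rm(A_5+A_1,0)$,\\
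 & & & & $\rm(D_6,(2^4,1^4))$\\
 & $\rm E_8(b_6)$ & $S_3$ & $\rm(A_3+A_2+A_1,0)$, $\rm(D_4+A_2,min)$ & $\rm(E_6+A_1,2A_2+A_1)$\\
 & $\rm E_8(a_6)$ & $S_3$ & $\rm(2A_2+2A_1,0)$, $\rm(D_4+A_1,min)$ & $\rm(A_3+2A_1,0)$\\
 & $\rm E_8(b_5)$ & $S_3$ & $\rm(2A_2+A_1,0)$, $\rm(D_4,min)$ & $\rm(A_3+A_1,0)$\\
\hline
\end{tabular}
\vspace{6pt}
\caption{Sheets containing an orbit with non-abelian component group.}
\label{t:sheets}
\end{table}

\medskip

\noindent{\bf Theorem B.} {\it A sheet of a simple Lie algebra is singular if and only if it is one of the fourteen sheets in the last column of Table~\ref{t:sheets}.}

\medskip

\noindent The main outside ingredient of Theorem~A is the theory of Poisson deformations, due to Namikawa \cite{Na1,Na2} and applied to the covers $\widetilde\O$ by Losev \cite{Lo}. It provides an affine space $B$ which maps onto a component of $\Sh\cap\Sl$; a quantum relative of this map is used by Topley in \cite{To}. The new point is that the map is a closed embedding. It also follows that the birational sheets of \cite{Lo}, shown there to be unibranch with smooth normalisation, are smooth in all types (Corollary~\ref{c:bir}). Degrees and covers arising from induction have been computed by Fu \cite{Fu} and Westaway \cite{We}. We need little of this information and derive it directly.

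Finally, give $\g^{(m)}$ the scheme structure defined by the minors of $\ad x$. Thus $\g^{(m)}$ is the largest subscheme of $\g$ over which the cokernel of $\ad x$ is locally free of rank $m$. The {\it multiplicity} of a sheet is the length of the local ring of $\g^{(m)}$ at its generic point.

\medskip

\noindent{\bf Theorem C.} {\it Every sheet has multiplicity $1$, with seven exceptions, which have multiplicity $2$. These are the sheet $\rm(E_7,(A_3+A_1)')$ in type $\rm E_8$ and the rigid orbits
\begin{equation}\label{six}
\rm\widetilde A_1\subset G_2,\quad \widetilde A_2+A_1\subset F_4,\quad (A_3+A_1)'\subset E_7,\quad A_3+A_1,\ A_5+A_1,\ D_5(a_1)+A_2\subset E_8.
\end{equation}}

\noindent For the last two orbits we use the quadratic relations computed in \cite{PS}, and for the first four we find such relations by hand. We do not determine the embedded components of $\g^{(m)}$, and we do not treat fields of positive characteristic.

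\section{Notation and preliminaries}

\subsection{The Poisson algebra of the slice}
Include $e$ in an $\sl_2$-triple $\{e,h,f\}$ and let $\tau$ be the corresponding cocharacter, with weight spaces $\g(i)$. Put $C:=G_e\cap G_f$ and $\cc:=\Lie(C)=\g_e(0)$, so that $\Gamma=C/C^\circ$. The simple $\sl_2$-module of highest weight $n$ is denoted $V(n)$.

The action map $G\times\Sl\to\g$ is smooth. The {\it Kazhdan action} $t\cdot x=t^2(\Ad\tau(t)^{-1})x$ of $\C^\times$ commutes with $C$ and contracts $\Sl$ to $e$. Consequently $\Sl\cap\overline\O=\{e\}$, and every orbit meeting $\Sl$ has dimension at least $\dim\O$. By Katsylo \cite{Ka}, every orbit in a sheet containing $e$ meets $\Sl$.

The algebra $\P(\g,e)=\C[\Sl]$ is freely generated by the linear functions $\theta_u(x)=(u,x-e)$, where $u$ runs through a basis of $\g_e$. If $u\in\g_e(i)$ then $\theta_u$ has Kazhdan degree $i+2$. Let $\P(\g,e)^{\ab}$ be the quotient of $\P(\g,e)$ by the ideal generated by all Poisson brackets.

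\begin{Lemma}\label{l:ab}
If $m=\dim\g_e$ then $\g^{(m)}\cap\Sl=\Spec\P(\g,e)^{\ab}$ as schemes. The cotangent space of this scheme at $e$ is $\g_e/[\g_e,\g_e]$.
\end{Lemma}
\begin{proof}
For $x\in\Sl$ the form $\omega_x(a,b)=(x,[a,b])$ is non-degenerate on $[f,\g]$. The Poisson structure of $\Sl$ is the restriction of $\omega_x$ to the $\omega_x$-orthogonal complement of $[f,\g]$; see \cite[Sect.~3]{GG}. So over $\C[\Sl]$ the cokernel of $\ad x$ is that of the $m\times m$ matrix $(\{\theta_u,\theta_v\})$. It is locally free of rank $m$ exactly where all the entries vanish. The second claim holds because the linear part of $\{\theta_u,\theta_v\}$ is $\theta_{[u,v]}$.
\end{proof}

\subsection{Deformations of the cover}\label{ss:def}
Here and in Section~\ref{s:branches} we only assume that $\O_0$ is {\it birationally rigid}. This means that it is not induced with degree $1$ from a proper Levi subalgebra of $\li$; rigid orbits have this property. We define $\Sh$, $\O$, $H$ and $\widetilde\O$ as before. In this generality $\Sh$ is a closed irreducible subset of a sheet.

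Put $X:=\Spec\C[\widetilde\O]$. This normal Poisson variety is finite over $\overline\O$, and the preimage of $\O$ in it is $\widetilde\O$. Its grading is normalised so that the linear functions on $\g$ have degree $2$. Let $N_0$ be the normalisation of $\overline\O_0$ and put
$$Y:=G\times^P(\z\times N_0\times\uu).$$
The moment map $Y\to\g$ is proper, with image $\overline\Sh$. The fibre $Y_z$ of $Y$ over $z\in\z$ is irreducible of dimension $\dim\O$. Write $\widetilde W$ for the stabiliser of $\O_0$ in $N_G(L)/L$; it acts faithfully on $\z$. We shall use the following results of Namikawa \cite{Na1,Na2} and Losev \cite[Sect.~2 and~4]{Lo}; see also \cite[Ch.~4 and~7]{LMM}.

\begin{Theorem}\label{t:NL}
There is a normal subgroup $W$ of $\widetilde W$, acting on $\z$ as a real reflection group, such that $\widetilde W/W\cong N_\Gamma(H)/H$. Put $B:=\z/W$, with $\z^*$ in degree $2$. There is a flat graded Poisson deformation $\pi\colon\X\to B$ of $X=\pi^{-1}(0)$ with the following properties.
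\begin{itemize}
\item[(a)] $\C[Y]\cong\C[\z]\otimes_{\C[B]}\C[\X]$ as graded Poisson deformations of $\C[X]$.
\item[(b)] Every graded Poisson deformation of $X$ over a positively graded base is isomorphic to the pull-back of $\X$ along a unique graded morphism to $B$.
\item[(c)] The Kodaira--Spencer map from $T_0B$ to the space of first order Poisson deformations of $X$ is bijective.
\end{itemize}
\end{Theorem}

Note that $B$ is an affine space. The Lie algebra $\C[\X]_2$ is a central extension of $\C[X]_2$. Since $\g$ is semisimple, the homomorphism $\g\to\C[X]_2$ has a {\it unique} lift to $\C[\X]_2$, and likewise to $\C[Y]_2$. We obtain a Poisson morphism $\mu\colon\X\to\g$ whose pull-back to $Y$ is the moment map. Hence $G$ acts on $\X$ over $B$, and $\mu$ is finite and $G$-equivariant, with image $\overline\Sh$.

\section{The branches of a sheet}\label{s:branches}

\subsection{Slicing the deformation}
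Let $Z:=\mu^{-1}(\Sl)$ be the scheme-theoretic preimage. As orbits meeting $\Sl$ have dimension at least $\dim\O$, we have $\mu(Z)=\overline\Sh\cap\Sl=\Sh\cap\Sl$. The action map
\begin{equation}\label{e:act}
G\times Z\longrightarrow\X
\end{equation}
is a base change of $G\times\Sl\to\g$, and so is smooth. Composing the grading action on $\X$ with $\tau^{-1}$ lifts the Kazhdan action to $Z$. The maps $\mu|_Z$ and $\pi|_Z$ are equivariant for it.

\begin{Lemma}\label{l:Z}
There is a $C\times\C^\times$-equivariant isomorphism $Z\cong(\Gamma/H)\times B$ over $B$.
\end{Lemma}
\begin{proof}
By (\ref{e:act}) the scheme $Z$ is flat over $B$, and its fibre $Z_0$ over $0$ is reduced. Since $\Sl\cap\overline\O=\{e\}$, this fibre is the set $\Gamma/H$ of points of $\widetilde\O$ lying over $e$. In particular, $\C[Z_0]$ is concentrated in degree $0$.

The grading of $\C[Z]$ is bounded below, because $\C[Z]$ is a finite graded $\C[\Sl]$-module. By flatness and the graded Nakayama lemma, $\C[Z]$ is a free $\C[B]$-module with a basis in degree $0$. Hence $\C[Z]_0\cong\C[Z_0]$, and the multiplication map $\C[Z]_0\otimes\C[B]\to\C[Z]$ is an equivariant isomorphism.
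\end{proof}

Define $\phi\colon B\to\Sl$ by $\phi(b):=\mu(H,b)$, where $H$ stands for the trivial coset. This morphism is graded, and $\mu(\gamma H,b)=\gamma\phi(b)$. It follows that $C^\circ$ acts trivially on $\Sh\cap\Sl$, that $H$ fixes $\phi(B)$ pointwise, and that
\begin{equation}\label{e:union}
\Sh\cap\Sl\,=\,\textstyle\bigcup_{\gamma\in\Gamma}\,\gamma\phi(B).
\end{equation}

\subsection{Computing the differential of $\phi$}

\begin{Proposition}\label{p:emb}
The morphism $\phi\colon B\to\Sl$ is a closed embedding.
\end{Proposition}
\begin{proof}
Both coordinate rings are positively graded, so it suffices to show that ${\rm d}_0\phi$ is injective. Let $v$ be in its kernel. View $v$ as a morphism from $D:=\Spec\C[\epsilon]/(\epsilon^2)$ to $B$, and let $\X_D$ and $Z_D$ be the pull-backs of $\X$ and $Z$. Let $U$ be the open subscheme of $\X_D$ with underlying set $\widetilde\O$.

By Lemma~\ref{l:Z} we have $Z_D=(\Gamma/H)\times D$, and by the choice of $v$ the restriction of $\mu$ to $Z_D$ is the constant morphism with value $e$. The map $G\times Z_D\to U$ obtained from (\ref{e:act}) is smooth and surjective. Its composite with $\mu$ is $(g,\zeta)\mapsto(\Ad g)e$, which factors through the reduced subscheme $\O$ of $\g$. By faithful flatness, $\mu|_U$ also factors through $\O$. We thus obtain a Poisson morphism
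$$\psi=(\mu,\pi)\colon\,U\longrightarrow\O\times D.$$
As $U$ is flat over $D$ and $\psi$ reduces modulo $\epsilon$ to the cover $\widetilde\O\to\O$, the morphism $\psi$ is \'etale. \'Etale morphisms lift uniquely along nilpotent thickenings. So there is an isomorphism $U\cong\widetilde\O\times D$ over $\O\times D$ which is the identity modulo $\epsilon$. It is Poisson, because a Poisson bracket on an \'etale cover is determined by its values on functions from the base.

Restriction of functions maps the first of the exact sequences
$$0\to\C[X]\stackrel{\epsilon}{\to}\C[\X_D]\to\C[X]\to0,\qquad 0\to\C[\widetilde\O]\stackrel{\epsilon}{\to}\C[U]\to\C[\widetilde\O]\to0$$
to the second, and it is bijective on the outer terms. Hence $\C[\X_D]=\C[U]\cong\C[X]\otimes\C[D]$ as Poisson algebras. The deformation $\X_D$ is therefore trivial, and $v=0$ by Theorem~\ref{t:NL}(c).
\end{proof}

\subsection{Counting the branches}
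Put $B_H:=\phi(B)$. The next lemma justifies the notation.

\begin{Lemma}\label{l:stab}
{\rm (i)} For fixed $\{e,h,f\}$, the subvariety $B_H$ of $\Sl$ depends only on the subgroup $H$ of $\Gamma$. Moreover, $\gamma B_H=B_{\gamma H\gamma^{-1}}$ for all $\gamma\in\Gamma$.

{\rm (ii)} Let $z\in\z$ have image $b\in B$ and put $x:=\phi(b)$. The number of points of $Y_z$ lying over $x$ is $[\Gamma_x:H]$, where $\Gamma_x$ is the stabiliser of $x$.

{\rm (iii)} The pointwise stabiliser of $B_H$ in $\Gamma$ is $H$.
\end{Lemma}
\begin{proof}
(i) The subgroup $H$ determines the cover $\widetilde\O$ together with a base point over $e$. By Theorem~\ref{t:NL}(b) the cover determines $\X\to B$ up to a graded Poisson isomorphism extending the identity of $X$. Such an isomorphism respects $\mu$, by the uniqueness noted in Subsection~\ref{ss:def}. Now $B_H$ is the image of the connected component of $Z$ through the base point. Moving the base point by $\gamma$ replaces $H$ by $\gamma H\gamma^{-1}$ and $B_H$ by $\gamma B_H$.

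(ii) By Lemma~\ref{l:Z}, the points of $\pi^{-1}(b)$ over $x$ are the pairs $(\gamma H,b)$ with $\gamma x=x$. The morphism $Y\to\Spec\C[Y]$ is proper and surjective with connected fibres, and by Theorem~\ref{t:NL}(a) it maps $Y_z$ onto $\pi^{-1}(b)$. Since $\dim Y_z=\dim(\Ad G)x$, only finitely many points of $Y_z$ lie over $x$. So the two fibres over $x$ are in bijection.

(iii) Choose $z$ with $\g_z=\li$. Then $Y_z\cong G\times^L(\{z\}\times N_0)$, and the moment map is bijective over its dense orbit $(\Ad G)(z+\O_0)$. Hence $\Gamma_x=H$ by (ii).
\end{proof}

\begin{proof}[Proof of Theorem~A]
By Lemma~\ref{l:stab}(i) and (iii), we have $\gamma B_H=B_H$ if and only if $\gamma$ normalises $H$. Together with (\ref{e:union}) and Proposition~\ref{p:emb}, this shows that $\Sh\cap\Sl$ is the union of $[\Gamma:N_\Gamma(H)]$ distinct affine spaces of dimension $\dim\z$. All of them contain $e$.

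The morphism $G\times(\Sh\cap\Sl)\to\Sh$, formed with the scheme-theoretic intersection, is smooth by base change. In particular that intersection is reduced. The morphism is surjective by Katsylo's result. The normalisation of its source is the disjoint union of the smooth closed subvarieties $G\times\gamma B_H$. Normalisation commutes with smooth base change, so the normalisation of $\Sh$ is smooth and unramified over $\Sh$. If $H$ is normal in $\Gamma$ then $\Sh\cap\Sl=B_H$ and $\Sh$ is smooth. Otherwise $\Sh$ has several branches at $e$ and is not normal.
\end{proof}

The {\it birational sheet} attached in \cite{Lo} to $(\li,\O_0)$ is the union of the dense orbits in the images of those $Y_z$ on which the moment map is birational.

\begin{Corollary}\label{c:bir}
Every birational sheet of $\g$ is smooth.
\end{Corollary}
\begin{proof}
By Lemma~\ref{l:stab}(ii), the birational sheet meets $\Sl$ in the set of those $x\in\Sh\cap\Sl$ with $|\Gamma_x|=|H|$. This set is open in $\Sh\cap\Sl$. A point lying on two different branches is fixed by two different conjugates of $H$, so it does not belong to this set. Thus the birational sheet is open in $\Sh$ and consists of smooth points.
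\end{proof}

\section{Dealing with the non-abelian component groups}

\subsection{Four tests}
From now on $\O_0$ is rigid. By Theorem~A, in order to prove Theorem~B we need only decide, for each sheet in Table~\ref{t:sheets}, whether $H$ is normal in $\Gamma$. By Lemma~\ref{l:stab}(iii) the conjugacy class of $H$ does not depend on the choice of $P$.

\begin{Lemma}\label{l:tests}
{\rm (i)} Different sheets containing $\O$ have non-conjugate subgroups $H$.

{\rm (ii)} If $e$ is even then the sheet $(\g(0),0)$ has $H=\Gamma$.

{\rm (iii)} If $\li$ lies in a Levi subalgebra $\mathfrak m$ of $\g$, then the degree of $(\li,\O_0)$ in $\mathfrak m$ divides its degree in $\g$.

{\rm (iv)} Let $\z(\cc)$ be the centre of $\cc$. Then $\dim\z^W\le\dim\z(\cc)^H$. In particular, if $\Sh$ has rank $1$ and $\z(\cc)=0$ then $N_\Gamma(H)=H$.
\end{Lemma}
\begin{proof}
Part (i) follows from Lemma~\ref{l:stab}(i), because $\Sh=(\Ad G)B_H$. Part (ii) holds since $G_e$ lies in the parabolic subgroup defined by $\tau$. For (iii), induce in two stages and use the multiplicativity of degrees of generically finite morphisms.

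For (iv), note that the components of degree $2$ in $\C[\Sl]$ and $\C[B]$ are $\cc$ and $(\z^*)^W$. By Proposition~\ref{p:emb} the first maps onto the second, on which $C^\circ$ and $H$ act trivially. This gives the inequality. If $\dim\z=1$ and $\z(\cc)=0$, then $W\ne1$ and $|\widetilde W|\le2$. So $N_\Gamma(H)/H\cong\widetilde W/W$ is trivial.
\end{proof}

The rigid orbit $\rm D_4(a_1)+A_1$ is a smooth sheet. All the other orbits in Table~\ref{t:sheets} are even, except for $\rm E_7(a_5)$ in type $\rm E_8$. For each even orbit the first sheet listed is $(\g(0),0)$. It has $H=\Gamma$ and is smooth, and the other sheets in the same row have $H\neq\Gamma$.

\subsection{The orbits $\rm G_2(a_1)$, $\rm F_4(a_3)$ and $\rm E_8(a_7)$}
Here $\Gamma=S_n$ with $n=3,4,5$. Let $\mathcal B_e$ be the Springer fibre of $e$. It is known that in these three cases the sign character does not occur in the permutation representation of $\Gamma$ on the irreducible components of $\mathcal B_e$; see \cite[13.3]{C}.

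The set $\Gamma/H$ parametrises the $G_e$-conjugates of $\Lie(P)$. For each of them, the Borel subalgebras which lie in it and contain $e$ form a copy of the Springer fibre of $L$ at a point of $\O_0$. These closed subsets of $\mathcal B_e$ are pairwise disjoint. They are equidimensional of dimension $\dim\mathcal B_e$, as induction preserves dimensions of centralisers. So a $\Gamma$-stable set of components of $\mathcal B_e$ maps onto $\Gamma/H$, and the sign character does not occur in $\C[\Gamma/H]$.

Hence $H$ contains an odd permutation, and it is normal only if it equals $S_n$. The six sheets with $H\ne\Gamma$ in these three rows are therefore singular.

\subsection{The remaining sheets of rank one}
In all other rows $\Gamma=S_3$, so that $\Sh$ is singular if and only if $|H|=2$. For the orbit $\rm D_4(a_1)$ in $\rm E_7$ and the orbits $\rm D_4(a_1)$, $\rm E_7(a_5)$ and $\rm E_8(b_6)$ in $\rm E_8$, the Lie algebra $\cc$ has type $\rm 3A_1$, $\rm D_4$, $\rm A_1$ and $0$, respectively; see \cite[13.1]{C}. By Lemma~\ref{l:tests}(iv), a sheet of rank one containing any of these orbits has $H=\Gamma$ or $|H|=2$. It follows that the sheets $\rm(D_6,(2^4,1^4))$ in $\rm E_7$ and $\rm(E_7,2A_1)$, $\rm(E_6+A_1,2A_2+A_1)$ in $\rm E_8$ are singular.

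By Lemma~\ref{l:tests}(i), exactly one of the two sheets of $\rm E_8$ containing $\rm E_7(a_5)$ has $H=\Gamma$. We claim that it is $\rm(E_6+A_1,3A_1)$; compare \cite{Fu}. Let $\gamma\in G$ be an element of order $3$ with eigenspace decomposition
$$\g=\sl_9\oplus\textstyle\bigwedge^3\C^9\oplus\bigwedge^6\C^9,$$
and put $z:={\rm diag}(1,1,1,0,0,0,-1,-1,-1)\in\sl_9$. Then $\li:=\g_z$ has dimension $26+28+28=82$, so it has type $\rm E_6+A_1$. Also $\gamma\in L$. Let $\uu$ be the sum of the eigenspaces of $\ad z$ with positive eigenvalues. Let $e_0\in\sl_9$ be block diagonal and nilpotent, of Jordan type $(2,1)$ in each of the three blocks. It is a sum of root vectors for three orthogonal roots of $\rm E_6$, and hence has type $\rm 3A_1$ in $\li$.

A generic element $e$ of $e_0+(\uu\cap\sl_9)$ has Jordan type $(6,3)$. Thus $\C^9=V(5)\oplus V(2)$, and the Clebsch--Gordan rule shows that each of the three summands of $\g$ above has $14$ simple $\sl_2$-constituents. So the orbit of $e$ has dimension $248-42=206$, and it must be the induced orbit $\rm E_7(a_5)$. Clearly $\gamma\in P\cap G_e$. If $\gamma$ were in $G_e^\circ$, it would lie in a maximal torus of that group. It would then centralise a Levi subalgebra of type $\rm E_7$, which is impossible as $\g^\gamma=\sl_9$. So $H$ has an element of order $3$, and $H=\Gamma$ as claimed. The sheet $\rm(E_7,(A_3+A_1)')$ is therefore singular.

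\subsection{The remaining sheets of higher rank}\label{ss:higher}
The pair $\rm(D_4,min)$ has degree $2$ in $\so_{10}$. Indeed, the induced element $e'$ has Jordan type $(3^2,1^4)$. We have to count the isotropic lines $\ell\subset\ker e'$ such that $e'$ has type $(2^2,1^4)$ on $\ell^\perp/\ell$. They are the lines $\C e'^2v$ with $(v,e'^2v)=0$, and there are two of them.

Each of the Levi subalgebras $\rm D_4$, $\rm D_4+A_1$ and $\rm D_4+A_2$ in Table~\ref{t:sheets} lies in a Levi subalgebra obtained by enlarging $\rm D_4$ to $\rm D_5$. By Lemma~\ref{l:tests}(iii) the corresponding sheets have even degree. So $|H|\in\{1,3\}$ and all these sheets are smooth.

Now let $\g$ have type $\rm E_6$, so that $\cc$ is a $2$-dimensional toral subalgebra. By Howlett's tables \cite{Ho}, the group $\widetilde W$ is $S_3$ for $\rm(D_4,min)$ and has order $2$ for $\rm(A_3+A_1,0)$.

Consider $\rm(D_4,min)$. If $|H|=3$ then $W$ would have order $3$, which is impossible for a real reflection group. Hence $H=1$ and $W=1$. It follows that $\C[B_H]$ is generated by the image of $\cc$. As $\Gamma$ acts faithfully on $B_H$, we see that $\cc$ is the reflection representation of $S_3$.

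Next consider $\rm(A_3+A_1,0)$. By Lemma~\ref{l:tests}(i) we have $H\ne1$ and $H\ne\Gamma$. If $|H|=3$ then $\z^W=0$ by Lemma~\ref{l:tests}(iv). This is impossible, since $\dim\z=2$ and $W$ contains at most one reflection. So $|H|=2$ and the sheet is singular.

There remain the orbit $\rm E_7(a_5)$ in $\rm E_7$ and the orbits $\rm E_8(b_5)$, $\rm E_8(a_6)$ in $\rm E_8$. The Levi subalgebras of their sheets lie in one of type $\rm E_6$, or of type $\rm E_6+A_1$ in the last case. By Lemma~\ref{l:tests}(iii), in each row the sheet involving $\rm D_4$ has degree $6$, and the sheet involving $\rm A_3$ has degree $3$ or $6$. By Lemma~\ref{l:tests}(i) the latter degree is $3$, so that sheet is singular. This completes the proof of Theorem~B.

\begin{Remark}
Katsylo \cite{Ka} showed that $(\Sh\cap\Sl)/\Gamma$ is a geometric quotient $\Sh/G$. It is normal whenever $\Sh$ is smooth, but not in general. For the sheet $\rm(A_3+A_1,0)$ in type $\rm E_6$ its normalisation is $B_H$, and $W=\widetilde W$ is generated by one reflection. So $\C[B_H]$ has a nonzero element of degree $2$, whereas $\C[\Sh/G]$ has none, because $\cc^\Gamma=0$.
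\end{Remark}

\section{Dealing with the multiplicities}

\subsection{Reduction to rigid orbits}
Let $\Sh\subset\g^{(m)}$ be the sheet $(\li,\O_0)$ and let $e_0\in\O_0$. Let $\li^\circ$ be the open set of all $y\in\li$ such that $\ad y$ is invertible on $\li^\perp$. The map $G\times\li^\circ\to\g$ is smooth, and the preimage of $\g^{(m)}$ is $G\times(\li^{(m)}\cap\li^\circ)$. By Lemma~\ref{l:ab}, the scheme $\li^{(m)}$ meets the Slodowy slice of $\li$ at $e_0$ in $\z\times\Spec\P([\li,\li],e_0)^{\ab}$. The second factor has only one point, because $e_0$ is rigid.

Smooth morphisms preserve lengths at generic points. So the multiplicity of $\Sh$ is
$$\dim\P([\li,\li],e_0)^{\ab},$$
which is the product of the corresponding numbers for the simple ideals of $\li$.

It remains to treat a rigid element $e$ of a simple Lie algebra $\g$. Put $R:=\P(\g,e)^{\ab}$. By Yakimova \cite{Ya} and de Graaf \cite{dG}, we have $\g_e=[\g_e,\g_e]$ unless $e$ is listed in (\ref{six}), in which case $\g_e=\C e\oplus[\g_e,\g_e]$. By Lemma~\ref{l:ab}, $R=\C$ in the first case. In the second case
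$$R=\C[c]/(c^k),\qquad k\ge2,$$
where $c$ is the image of $\theta_e$. The only proper Levi subalgebra of a simple Lie algebra having an ideal of one of the types in (\ref{six}) is $\rm E_7\subset E_8$. So Theorem~C will follow once we show that $k=2$ for all six orbits.

Let $x\in\Sl(R)$ be the tautological point. Since $c$ is $C$-invariant and has degree $4$,
$$x=e+cy_1+c^2y_2+\cdots,\qquad y_j\in\g_f(2-4j)^C.$$
Here $y_1$ spans the annihilator of $[\g_e,\g_e]$ in $\g_f$.

\subsection{The two largest orbits}
For $\rm A_5+A_1$ and $\rm D_5(a_1)+A_2$, Premet and Stewart \cite[Sect.~3 and~4]{PS} find elements $u_i,v_i\in\g_e(3)$ with $\sum_i[u_i,v_i]=0$. They prove that $\varphi:=\sum_i\{\theta_{u_i},\theta_{v_i}\}$ does not vanish at $e+y_1$; the coefficient which they call $\lambda$ equals $-\frac16$ and $\frac32$, respectively. Now $\varphi$ has Kazhdan degree $8$ and no linear term. Hence $0=\varphi(x)=\varphi(e+y_1)\,c^2$ in $R$, and $k=2$.

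\subsection{Finding quadratic relations for the other four orbits}
Here we compute the relations coming from $\g_e(3)$ as coefficients of characteristic polynomials. The point $x$ lies in $\kk\otimes R$, where $\kk$ is the centraliser of $\cc$ in $\g$, and the cokernel of $\ad x$ is a free $R$-module. Hence, for every direct summand $M$ of the $\kk$-module $\g$, the cokernel of $x$ on $M\otimes R$ is free. Its rank is the number of Jordan blocks of $e$ on $M$.

\begin{Lemma}\label{l:det}
Let $y$ be an endomorphism of $R^n$, $n\ge2$, which reduces modulo $c$ to a single nilpotent Jordan block. Let $F(t)$ be its characteristic polynomial, and let $e_1$ be a nonzero nilpotent endomorphism of $\C^2$.

{\rm (i)} The cokernel of $y$ is free of rank $1$ if and only if $F(0)=0$.

{\rm (ii)} The cokernel of $y\otimes1+1\otimes e_1$ on $R^n\otimes\C^2$ is free of rank $2$ if and only if $F(0)=F'(0)=0$.
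\end{Lemma}
\begin{proof}
We have $R^n\cong R[t]/(F)$, with $y$ acting as $t$. The two cokernels are $R[t]/(F,t)$ and $R[t]/(F,t^2)$.
\end{proof}

In each case below $\kk$ is semisimple and $e$ is regular in $\kk$. So $x$ is a point of the Kostant section of $\kk$, and $R$ is generated by the values at $x$ of the basic invariants of $\kk$.

\smallskip

{\it The orbit $\rm\widetilde A_1$ in $\rm G_2$.} Here $\kk\cong\sl_2$ and $V(3)$ is a summand of $\g$. We have $x=e+\beta f$, and $\beta$ generates $R$. The determinant of $x$ on $V(3)$ is $9\beta^2$. Hence $\beta^2=0$ and $k=2$.

\smallskip

{\it The orbit $\rm\widetilde A_2+A_1$ in $\rm F_4$.} Write $\g=\so_3\oplus\g_2\oplus(V(4)\otimes\C^7)$, where $\g_2$ has type $\rm G_2$. Then $e=e'+e_1$, where $e'$ is regular in $\so_3$ and $e_1$ is regular in a long root subalgebra $\s\cong\sl_2$ of $\g_2$. The Lie algebra $\cc$ is the centraliser of $\s$ in $\g_2$, and $\kk=\so_3\oplus\s$. Among the summands of $\g$ are the natural $\s$-module $\C^2$ and $V(4)\otimes\C^2$.

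Write $x=(e'+\beta f')+(e_1+\alpha f_1)$, where $f'$ and $f_1$ are the components of $f$. Lemma~\ref{l:det}(i), applied to $\C^2$, gives $\alpha=0$. The characteristic polynomial of $e'+\beta f'$ on $V(4)$ is $t(t^2-4\beta)(t^2-16\beta)$. By Lemma~\ref{l:det}(ii) we get $64\beta^2=0$, and $k=2$.

\smallskip

{\it The orbits $\rm(A_3+A_1)'$ in $\rm E_7$ and $\rm A_3+A_1$ in $\rm E_8$.} Put $r=7$ and $r=11$, respectively, and consider the subalgebras $\so_5\oplus\so_r\subset\so_{5+r}\subset\g$. Then $e=e'+e_1$, where $e'$ is regular in $\so_5$ and $e_1$ is regular in a long root subalgebra $\s\cong\sl_2$ of $\so_r$. The Lie algebra $\cc$ is the sum of the centraliser of $\s$ in $\so_r$ and the centraliser of $\so_{5+r}$ in $\g$. Again $\kk=\so_5\oplus\s$. The $\kk$-module $\g$ has a summand $\C^2$ inside $\so_r$ and a summand $\C^5\otimes\C^2$ inside $\C^5\otimes\C^r$. Inside a half-spin module of $\so_{5+r}$ it has a summand $\C^4$, the spin module of $\so_5$, on which $\s$ acts trivially.

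Write $x=x'+(e_1+\alpha f_1)$ with $x'\in\so_5\otimes R$. As before, $\alpha=0$. The characteristic polynomials of $x'$ on $\C^4$ and $\C^5$ have the form
$$t^4-pt^2+q\qquad\text{and}\qquad t\big(t^4-2pt^2+p^2-4q\big),$$
and $p$, $q$ generate $R$. The two parts of Lemma~\ref{l:det} give $q=0$ and $p^2-4q=0$. The linear term $q$ cancels from a combination of these relations, just as in \cite{PS}, and we are left with $p^2=0$. So $k=2$, and the proof of Theorem~C is complete.

\begin{Remark}
The graded algebra associated with the Kazhdan filtration of $U(\g,e)^{\ab}$ is a quotient of $R$. Thus $U(\g,e)$ has at most two $1$-dimensional representations for each of the first four orbits in (\ref{six}). This bound was first obtained by computer in \cite{GRU} and \cite{U}.
\end{Remark}

\end{document}
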